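\documentclass[a4paper,UKenglish]{lipics-v2019}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cc}[1]{\textsf{#1}}

\title{Reachability in Bounded VASS with Approximate Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We consider walks in graphs with binary-encoded vector weights whose accumulated weight must stay in $[0,B]^d$ and pass a test at every vertex. These are the runs of bounded vector addition systems with states (VASS) with tests. Reachability in this model is \cc{PSPACE}-complete already for $d=1$. Our main result is that the hardness depends entirely on the tests being exact. For every fixed $d$, and for arbitrary linear tests, reachability and repeated reachability can be decided in time polynomial in the input and $1/\eps$ if the tests may be missed by $\eps B$. Counter updates remain exact and runs may be exponentially long. As a consequence we obtain fully polynomial-time approximation schemes for \cc{PSPACE}-hard problems, such as finding the least amplitude of a walk between two vertices. We also show that, with any such tolerance on the upper bound, the \cc{EXPTIME}-complete energy games with a lower and an upper bound become polynomial-time equivalent to mean-payoff games.
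\end{abstract}

\section{Introduction}

Take a directed graph with weights in $\Z^d$, and ask for a walk between two given vertices whose accumulated weight stays in a box $[0,B]^d$ and passes a test at each vertex. We show that for every fixed $d$ this problem can be solved in polynomial time, provided that the box and the tests are enforced only up to a small fraction of $B$. Without that tolerance it is \cc{PSPACE}-complete, even for $d=1$.

The accumulated weight is naturally viewed as the content of $d$ counters, and much is known about how the tests affect complexity. Consider one counter with binary updates. If it only has to stay nonnegative, control-state reachability is in $\cc{NC}^2$, and it remains in \cc{P} when disequality tests are added. Both results are due to Almagor, Cohen, P\'erez, Shirmohammadi and Worrell~\cite{ACPSW}, whose paper is our starting point. Equality tests make the problem \cc{NP}-complete~\cite{HKOW}, and with both kinds of test it lies in the polynomial hierarchy~\cite{CLSW}. A single upper bound on the counter makes it \cc{PSPACE}-complete~\cite{FJ}; for reaching a configuration this holds even with one control state~\cite{Chen}. A second counter can simulate an upper bound. Thus the tractable cases are confined to one counter and to very weak tests. Yet capacities and several resources are just what applications call for, and they have been studied extensively as energy problems~\cite{BFLMS,FJLS,JLR}.

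Our main result (Theorem~\ref{thm:main}) gives a tractability statement for all linear tests and any fixed number of counters. In time polynomial in the input and $1/\eps$, we distinguish systems that have a valid run to a target from systems in which every run to the target misses some test by more than $\eps B$. The same holds for runs that visit the target infinitely often. To our knowledge, no bound below \cc{PSPACE} was known for this task, even with one counter.

The classical approximation schemes for subset sum and constrained shortest paths~\cite{IK,Hassin,PY} round the weights. This works because their solutions have polynomially many edges. Here a run may repeat a cycle of tiny effect exponentially often, and rounding can reverse the direction in which the counters drift. Worse, such repetitions can be nested, with the inner drifts almost cancelling each other. We therefore never round a weight. Instead we compute, by linear programming, a polytope that lies between the convex hull of the effects of the walks of amplitude $1$ and the corresponding hull for amplitude $O_d(1)$. The crux is that $d+1$ rounds of cycle acceleration suffice to build this polytope.

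Our second result concerns two players and one counter. Energy games with a lower and an upper bound are \cc{EXPTIME}-complete~\cite{BFLMS}. We show that relaxing the upper bound by $\eps B$, while keeping the lower bound exact, makes them polynomial-time equivalent to mean-payoff games (Theorem~\ref{thm:games}).

We use several known ideas. Our rounding lemma is that of B\'ar\'any and Grinberg~\cite{BG}, and our linear programs use the homogenisation of Balas~\cite{Balas}. Decomposing a run into a short skeleton and short cycles goes back at least to Rackoff~\cite{Rackoff}. Induction on the dimension of a space spanned by cycles appears in the analysis of VASS reachability~\cite{LS} and of multi-dimensional energy games~\cite{JLS}; the latter work also keeps counters bounded by switching between one-sided strategies. Continuous one-counter automata~\cite{BLMOP} achieve tractability in a different way, by relaxing the updates rather than the tests. Our results are approximations, and they do not settle the questions about exact reachability raised in~\cite{ACPSW}.

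\section{Definitions}

Throughout, $d\geq 1$ is fixed and numbers are written in binary. For $z\in\R^d$ we write $|z|$ for the maximum norm and $\|z\|$ for the Euclidean norm, so that $|z|\le\|z\|\le d|z|$. The Euclidean distance from $z$ to a linear subspace $L$ is $\dist(z,L)$.

\subparagraph*{Bounded VASS with Tests.}
A \emph{bounded $d$-VASS with tests} is a tuple $\V=(Q,\Delta,B,D)$. Here $Q$ is a finite set of states, $\Delta\subseteq Q\times\Z^d\times Q$ is a finite set of transitions, and $B$ is a positive integer. For each state $q$, the set $D_q\subseteq\{0,\ldots,B\}^d$ is given by a Boolean combination of linear inequalities. This covers equality, disequality and inequality tests, as well as comparisons between counters.

A \emph{run} is a finite or infinite sequence $(q_0,x_0),(q_1,x_1),\ldots$ in $Q\times\Z^d$ such that $(q_{i-1},x_i-x_{i-1},q_i)\in\Delta$ for all $i\geq1$. It is \emph{valid} if $x_i\in D_{q_i}$ for all $i$. It is \emph{$\eps$-valid} if for every $i$ there is $y\in D_{q_i}$ with $|x_i-y|\le\eps B$. An $\eps$-valid run follows the transitions exactly, so errors cannot be injected along the way.

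\subparagraph*{The Approximate Reachability Problems.}
The input consists of $\V$, a state $s$, a vector $x_0\in D_s$, a state $t$, and a rational $\eps\in(0,1]$. In \emph{Approximate Reachability} we consider runs from $(s,x_0)$ that end in state $t$. An algorithm must accept if one of them is valid and reject if none is $\eps$-valid. In the remaining case it may do either. \emph{Approximate Repeated Reachability} is the same problem for infinite runs that visit $t$ infinitely often. A target counter value can be specified through $D_t$.

\subparagraph*{Weighted Graphs and Polytopes.}
A \emph{weighted graph} $G$ has a finite set $V$ of vertices and a finite set of edges in $V\times\mathbb{Q}^d\times V$. Consider a walk $\pi$ with weights $z_1,\ldots,z_m$. Its \emph{junction} $i$, for $0\le i\le m$, is the place reached after $i$ steps, and the \emph{position} of that junction is $z_1+\cdots+z_i$. The \emph{effect} $\eff(\pi)$ is the last position, and the \emph{amplitude} of $\pi$ is the largest maximum norm of a position. We put
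\[
H_A(u,v):=\mathrm{conv}\{\eff(\pi) : \pi \text{ is a $u$-$v$ walk in $G$ of amplitude at most } A\}.
\]

Polytopes are bounded and may be empty. A \emph{description} of a polyhedron $X\subseteq\R^d$ is a rational system of inequalities $M(z,\xi)\le b$ whose solution set projects onto $X$. Given a description, emptiness and membership are decidable in polynomial time by linear programming.

\section{Approximate Reachability in Fixed Dimension}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
For every fixed $d$, Approximate Reachability and Approximate Repeated Reachability for bounded $d$-VASS with tests can be solved in time polynomial in the size of the input and $1/\eps$.
\end{theorem}

We will record the counter values coarsely in the control state. It then remains to keep the difference between the true and the recorded values small, and the following statement lets us do so.

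\begin{theorem}\label{thm:hull}
There are a constant $\alpha$, depending only on $d$, and a polynomial-time algorithm that, given a weighted graph, computes descriptions of polytopes $P(u,v)$ such that
\[
H_1(u,v)\subseteq P(u,v)\subseteq H_\alpha(u,v)\qquad\text{for all } u,v\in V.
\]
\end{theorem}

It is essential that $\alpha$ does not depend on the graph, since the graph grows as the recorded values are made finer.

Section~\ref{sec:convex} introduces walks whose steps are chosen from polytopes and shows how to turn them into walks of $G$. Section~\ref{sec:acc} defines an acceleration operator on such polytopes. In Section~\ref{sec:flex} we prove that a constant number of accelerations captures all walks of amplitude $1$. Section~\ref{sec:algo} deduces the two theorems, and Section~\ref{sec:limits} shows that the restrictions in Theorem~\ref{thm:main} are needed.

\subsection{Convex Graphs}\label{sec:convex}

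Fix $G$ and let $N:=|V|$. A \emph{convex graph} $P$ assigns a polytope $P(u,v)\subseteq\R^d$ to each pair of vertices, with $0\in P(u,u)$ for all $u$. For example, $H_A$ is a convex graph. Inclusion between convex graphs is understood pairwise. A \emph{$P$-walk} is a sequence of consecutive steps $(u_{i-1},z_i,u_i)$ with $z_i\in P(u_{i-1},u_i)$. Its junctions, positions, effect and amplitude are defined as before.

We use the following form of a lemma of B\'ar\'any and Grinberg~\cite{BG}; a proof is in Appendix~\ref{app:round}. The error bound does not depend on $m$.

\begin{lemma}\label{lem:round}
Let $S_1,\ldots,S_m$ be finite sets of vectors of maximum norm at most $A$, and let $z_i\in\mathrm{conv}(S_i)$. Then $\sum_i z_i$ is a convex combination of sums $\sum_i s_i$ in which $s_i\in S_i$ and
\[
\Bigl|\sum_{i\le j}(s_i-z_i)\Bigr|\le 2dA\qquad\text{for all } j\le m.
\]
\end{lemma}

\begin{lemma}\label{lem:sound}
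If $P\subseteq H_{A_0}$, then the effect of every $P$-walk from $u$ to $v$ of amplitude at most $A$ lies in $H_{A+(2d+1)A_0}(u,v)$.
\end{lemma}
\begin{proof}
Each step is a convex combination of the effects of finitely many walks of $G$ that have the same endpoints as the step and amplitude at most $A_0$. Apply Lemma~\ref{lem:round} to these sets of effects. For each resulting selection, concatenate the selected walks. At the end of each of them, the position is within $2dA_0$ of the corresponding position of the $P$-walk. In between it moves by at most a further $A_0$.
\end{proof}

\subsection{Acceleration}\label{sec:acc}

An \emph{accelerated $P$-walk} is defined like a $P$-walk, except that a step from a vertex $u$ to itself may carry any nonnegative multiple of a point of $P(u,u)$. By convexity, this includes every nonnegative linear combination of such points.

\begin{proposition}\label{prop:acc}
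Given descriptions of a convex graph $P$ and positive integers $A$ and $\ell$, with $\ell$ in unary, one can compute in polynomial time descriptions of a convex graph $\Phi_{A,\ell}(P)$ such that, for all $u,v\in V$:
\begin{enumerate}
\item $\Phi_{A,\ell}(P)(u,v)$ contains the effect of every accelerated $P$-walk from $u$ to $v$ that has at most $\ell$ steps and amplitude at most $A$;
\item every point of $\Phi_{A,\ell}(P)(u,v)$ is a convex combination of effects of $P$-walks from $u$ to $v$ of amplitude at most $2A$.
\end{enumerate}
\end{proposition}

The construction, given in Appendix~\ref{app:acc}, follows positions approximately on a grid while adding up the effects exactly. Each application increases the size of the descriptions polynomially, so we can afford only a constant number of applications.

\subsection{Flexible Walks}\label{sec:flex}

A step $(u,z,v)$ of a $P$-walk is \emph{$(k,r)$-flexible} if there is a $k$-dimensional linear subspace $L$ such that
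\[
z+y\in P(u,v)\qquad\text{for all } y\in L \text{ with } \|y\|\le r.
\]
A $P$-walk is \emph{$(k,r)$-flexible} if all its steps, except possibly the last, are. Every $P$-walk is $(0,1)$-flexible, whereas a $(d+1,r)$-flexible walk has at most one step. Our central lemma increases $k$ by one at the cost of two accelerations.

\begin{lemma}\label{lem:key}
Let $0\le k\le d$, let $A$ be a positive integer, and let $0<r\le1$. Put $C:=A+d+1$. There are an integer $c\geq 1$ and a number $r'\in(0,1]$, depending only on $d$, $A$ and $r$, with the following property. For a convex graph $P$ on $N$ vertices, let
\[
K:=cN,\qquad P':=\Phi_{40C,\,8K^2}(P),\qquad P'':=\Phi_{40C,\,8K^2}(P').
\]
Then the effect of every $(k,r)$-flexible $P$-walk from $u$ to $v$ of amplitude at most $A$ is a convex combination of effects of $(k+1,r')$-flexible $P''$-walks from $u$ to $v$ of amplitude at most $C$.
\end{lemma}

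The idea is as follows. Suppose that many consecutive steps are flexible in roughly the same $k$ directions. We use the flexibility to move their junctions onto a grid in those directions. The walk then decomposes into short cycles whose effects are orthogonal to those directions. Once enough of these cycles have accumulated, we can take them more or less often, and this provides a new direction of flexibility. If instead the directions change along the walk, then two differing steps together provide the new direction.

\begin{example}
Consider one vertex with loops of weights $(a,a)$ and $(-a,-a+\gamma)$, where $0<\gamma\ll a\ll1$. A walk that alternates between them drifts slowly upwards. Over about $1/a$ steps, varying the number of times that a loop is taken moves the effect by a constant amount, but essentially only along the diagonal. Over about $1/\gamma$ steps, cycles whose diagonal components cancel add up to a constant displacement across the diagonal. Two rounds of the lemma uncover these two scales, however far apart they are.
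\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\rho:=r/(8d)$ and $c:=\lceil(2dC/\rho+1)^d\rceil$. The claim is trivial for the empty walk. So let the walk have steps $1,\ldots,m+1$, and let $x_i$ be the position of junction $i$. For $i\le m$, fix a subspace $L_i$ witnessing that step $i$ is flexible.

\subparagraph*{Step 1: Phases.}
Say that a $k$-dimensional subspace $M$ is \emph{close} to a $k$-dimensional subspace $L$ if $\dist(y,L)\le\|y\|/2$ for all $y\in M$. In that case the orthogonal projection onto $L$ restricts to a bijection $M\to L$ whose inverse has Euclidean operator norm at most $2$.

We cut the walk, from left to right, into \emph{phases}. A phase that starts with step $a\le m$ has \emph{reference space} $L:=L_a$. Let $b\le m$ be maximal such that $L_a,\ldots,L_b$ are all close to $L$. The phase consists of the \emph{body} steps $a,\ldots,b$ and the \emph{closing} step $b+1$. Thus either the closing step is the last step of the walk, or $L_{b+1}$ is not close to $L$. If only step $m+1$ remains at the end, it forms a phase by itself.

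The \emph{inner} junctions of a phase are $a,\ldots,b-1$, that is, those between two body steps. Within a phase, we write $p$ for the orthogonal projection onto $L$. For each body step $i$, we write $T_i:L\to L_i$ for the inverse of the restriction of $p$ to $L_i$.

\subparagraph*{Step 2: Alignment.}
For each phase, fix a cubic lattice of mesh $\rho$ in $L$. For an inner junction $i$, choose a lattice cube containing $p(x_i)$. Let $Y_i$ be the set of vectors $y$ such that $p(x_i)+y$ is a corner of this cube. Then $0\in\mathrm{conv}(Y_i)$, and $\|y\|\le r/8$ for all $y\in Y_i$.

Given a choice of $y_i\in Y_i$ for every inner junction $i$, we add $T_iy_i$ to step $i$ and subtract $T_{i+1}y_i$ from step $i+1$. Each body step changes by a vector of its own subspace of Euclidean norm at most $r/2$. We therefore still have a $P$-walk, and its body steps are $(k,r/2)$-flexible with the same subspaces. The other steps are unchanged.

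Put $s_i:=T_iy_i-T_{i+1}y_i$. This vector has norm at most $r/2$ and is orthogonal to the reference space of its phase. The new position of junction $j$ is
\begin{equation}\label{eq:pos}
x'_j=x_j+\sum_{i<j}s_i+T_jy_j,
\end{equation}
where terms indexed by junctions that are not inner are zero.

For each $i$, the convex hull of the possible values of $s_i$ contains $0$. By Lemma~\ref{lem:round}, the effect of the original walk is a convex combination of effects of modified walks in which every prefix sum of the $s_i$ has maximum norm at most $dr$. By~\eqref{eq:pos}, these walks have amplitude at most $A+dr+r/4\le C$. Fix one of them. It suffices to group its steps into a $(k+1,r')$-flexible $P''$-walk.

The \emph{label} of an inner junction $j$ is the pair consisting of its vertex and $p(x'_j)$. In a phase that starts with step $a$, equation~\eqref{eq:pos} gives
\[
p(x'_j)=p(x_j)+y_j+p\Bigl(\sum_{i<a}s_i\Bigr).
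\]
These points lie in a single translate of the lattice and have Euclidean norm at most $dC$. Hence each phase has at most $cN=K$ labels.

\subparagraph*{Step 3: Erasing Cycles.}
A \emph{segment} is a possibly empty part $\sigma$ of the walk between two inner junctions of the same phase. We read $\sigma$ from left to right and maintain a \emph{skeleton}, some of whose junctions are \emph{marked}. Initially the skeleton is the first junction of $\sigma$, which is marked. Each step of $\sigma$ is appended in turn, and we proceed as follows.
\begin{itemize}
\item If the label of the new junction has not occurred before in $\sigma$, we mark the junction.
\item If it is the label of an earlier junction of the skeleton, lying at or after the last marked one, we erase the cycle between the two junctions.
\item Otherwise we do nothing more.
\end{itemize}
Marked junctions are never erased, and from the last marked junction onwards the labels are distinct. So each erased cycle has at most $K$ steps, and the skeleton has at most $K^2$ steps. Moreover, the label at which an erased cycle starts is the label of a marked junction.

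Let $\gamma_1,\gamma_2,\ldots$ be the erased cycles, and put $\var(\sigma):=\sum_i|\eff(\gamma_i)|$. At any time, the positions of two junctions $j$ and $j'$ of the skeleton differ by $x'_j-x'_{j'}$ minus the effects of some previously erased cycles. This has two consequences. First, by induction, every $\eff(\gamma_i)$ is orthogonal to $L$. Second, the amplitude of the skeleton, and that of the next cycle to be erased, is at most $2C$ plus the current value of $\var$.

Call $\sigma$ \emph{tame} if $\var(\sigma)\le4C$, and \emph{full} if $C\le\var(\sigma)\le 4C$. By the second consequence, extending a segment with $\var<C$ by one step gives a tame segment.

Let $\sigma$ be tame. Its skeleton and its erased cycles have amplitude at most $6C$. By Proposition~\ref{prop:acc}, the steps of the skeleton and the effects of the cycles belong to $P'$. Take any coefficients $\lambda_i\in[0,2]$. At each marked junction, insert one accelerated step carrying the sum of the vectors $\lambda_i\eff(\gamma_i)$ over the cycles that start with its label. The result is an accelerated $P'$-walk with the same endpoints as $\sigma$, at most $2K^2$ steps, amplitude at most $6C+8C=14C$, and effect
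\begin{equation}\label{eq:tame}
\eff(\sigma)+\sum_i(\lambda_i-1)\,\eff(\gamma_i).
\end{equation}

Suppose now that $\sigma$ is full. Divide its cycles into $2d$ groups, according to a coordinate in which the effect attains its maximum norm and the sign of that coordinate. The total effect $g$ of some group satisfies
\begin{equation}\label{eq:g}
g\perp L\qquad\text{and}\qquad \frac1{2d}\le\frac{C}{2d}\le|g|\le4C.
\end{equation}
Setting $\lambda_i$ to $2$ or to $0$ on this group, and to $1$ elsewhere, makes~\eqref{eq:tame} equal to $\eff(\sigma)+g$ or $\eff(\sigma)-g$.

\subparagraph*{Step 4: Blocks.}
Consider a phase with body steps $a,\ldots,b$ and closing step $f$. Set aside its first step. Then repeat the following until step $b$ has been set aside: grow a segment until it is full or reaches junction $b-1$, and set aside the next step. This writes the phase as
\[
e_0\,\sigma_1\,e_1\,\sigma_2\cdots\sigma_h\,e_h\,f,
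\]
where $h\geq0$, the $e_i$ are body steps, all the $\sigma_i$ are tame, and $\sigma_1,\ldots,\sigma_{h-1}$ are full.

If $h\le1$, the whole phase is one \emph{block}. If $h\geq2$, its blocks are $e_{i-1}\sigma_i$ for $1\le i\le h-2$, followed by $e_{h-2}\sigma_{h-1}e_{h-1}\sigma_he_hf$. A phase consisting only of step $m+1$ is also a block.

A block consists of at most two tame segments and at most four further steps, each of norm at most $2C$. Replace its segments as in Step~3, with any admissible coefficients. Optionally, also change one of the further steps, within $P$, by a vector of norm at most $r/2$. The result is an accelerated $P'$-walk with at most $4K^2+4\le8K^2$ steps and amplitude at most $28C+8C+C\le40C$. Its effect therefore belongs to $P''$. In particular, the effect of the block itself belongs to $P''$.

Now take any block other than the last one of the walk. Let it lead from $u'$ to $v'$ with effect $z$, and let $M$ be the subspace of its first step. We have just seen that $P''(u',v')$ contains $z+y$ for all $y\in M$ with $\|y\|\le r/2$. We claim that it also contains $z+g$ and $z-g$ for some $g$ with
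\[
\dist(g,M)\geq\mu:=\frac r{4d}\qquad\text{and}\qquad\|g\|\le\nu:=4dC.
\]

\emph{Case (i): $h\le1$.} Here $M=L$, and the closing step is flexible along a subspace that is not close to $L$. That subspace contains a vector $g$ with $\|g\|=r/2$ and $\dist(g,L)>r/4$. We add $\pm g$ to the closing step.

\emph{Case (ii): $h\geq2$.} The block contains a full segment, and we take $g$ from~\eqref{eq:g}. Since $M$ is close to $L$, every $y\in M$ satisfies
\[
\langle g,y\rangle=\langle g,y-p(y)\rangle\le\|g\|\,\|y\|/2.
\]
So the projection of $g$ onto $M$ has norm at most $\|g\|/2$, and $\dist(g,M)\geq\|g\|/2\geq\mu$.

This proves the claim. Define $r'$ by $1/r'=1/\mu+2(1+\nu/\mu)/r$. Let $w=y+\theta g$ with $y\in M$ and $\|w\|\le r'$. Then $|\theta|\le r'/\mu$ and $\|y\|\le r'(1+\nu/\mu)$, so $|\theta|+2\|y\|/r\le1$. By convexity, $z+w\in P''(u',v')$. Thus the step $(u',z,v')$ is $(k+1,r')$-flexible in $P''$, as witnessed by $M+\R g$.

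Finally, replace every block by a single step. This yields a $(k+1,r')$-flexible $P''$-walk with the same effect. Its positions are among the $x'_j$, so its amplitude is at most $C$.
\end{proof}

\subsection{Computing the Polytopes and Deciding Reachability}\label{sec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Let $P_0(u,v)$ be the convex hull of the weights of maximum norm at most $2$ on the edges from $u$ to $v$, together with $0$ if $u=v$. Then $P_0\subseteq H_2$, and every walk of $G$ of amplitude at most $1$ is a $(0,1)$-flexible $P_0$-walk.

Starting from $A=r=1$, apply Lemma~\ref{lem:key} for $k=0,\ldots,d$. In round $k$, let $P_{k+1}$ be the convex graph $P_k''$ of the lemma, and replace $(A,r)$ by $(C,r')$. All the constants that arise depend only on $d$. We output $P:=P_{d+1}$. This takes $2(d+1)$ applications of Proposition~\ref{prop:acc} with $\ell=O(N^2)$, and hence polynomial time.

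The effect of a $u$-$v$ walk of amplitude at most $1$ is a convex combination of effects of $(d+1,r)$-flexible $P$-walks from $u$ to $v$, for the final value of $r$. These walks have at most one step, so their effects lie in $P(u,v)$. Hence $H_1\subseteq P$.

For the other inclusion, Proposition~\ref{prop:acc} and Lemma~\ref{lem:sound} show that $\Phi_{A,\ell}$ maps a convex graph contained in $H_{A_0}$ to one contained in $H_{2A+(2d+1)A_0}$. This bound does not involve $\ell$ or $N$. After $2(d+1)$ applications we obtain $P\subseteq H_\alpha$ for a constant $\alpha$, which we take to be an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\beta:=(2d+2)(\alpha+1)$ and $\delta:=\eps B/(\beta+2)$. We build a weighted graph $G$. Its vertices are the pairs $(q,c)$ with $c\in\delta\N^d$ such that the cell $c+[0,\delta)^d$ meets $D_q$. There are $O(|Q|/\eps^d)$ candidates. Each is checked in polynomial time by enumerating the polynomially many sign patterns of the inequalities defining $D_q$ and applying integer programming in fixed dimension~\cite{Lenstra}.

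For each transition $(q,w,q')$ and all vertices $(q,c)$ and $(q',c')$, add an edge between these vertices of weight $(w+c-c')/\delta$. Let $u_0=(s,c_0)$ be the vertex whose cell contains $x_0$.

A walk $(q_0,c_0),(q_1,c_1),\ldots$ from $u_0$ determines a run $(q_0,x_0),(q_1,x_1),\ldots$ of $\V$. The position of its junction $i$ is
\[
\bigl((x_i-c_i)-(x_0-c_0)\bigr)/\delta.
\]
Every valid run arises in this way, by choosing for $c_i$ the cell of $x_i$. All offsets $x_i-c_i$ then lie in $[0,\delta)^d$, so the walk and all its subwalks have amplitude at most $1$. Conversely, if a walk from $u_0$ has amplitude at most $\beta$, then $|x_i-c_i|\le(\beta+1)\delta$. So $x_i$ is within $(\beta+2)\delta=\eps B$ of $D_{q_i}$, and the run is $\eps$-valid.

Compute $P$ by Theorem~\ref{thm:hull}. For Approximate Reachability, accept if $P(u_0,u)\neq\emptyset$ for some vertex $u=(t,c)$. This is correct because $H_1\subseteq P\subseteq H_\alpha$ and $\alpha\le\beta$.

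For Approximate Repeated Reachability, accept if there are a vertex $u=(t,c)$ with $P(u_0,u)\neq\emptyset$ and an edge $(u,z,u')$ with $|z|\le1$ and $-z\in P(u',u)$. A valid run that visits $t$ infinitely often repeats some configuration $(t,x)$. This gives a nonempty closed walk of effect $0$, whose first edge meets the condition.

Conversely, suppose that we accept. Then $0$ is a convex combination of the effects of finitely many nonempty closed walks on $u$ of amplitude at most $\alpha+1$. By Lemma~\ref{lem:round} and K\H{o}nig's lemma, there is an infinite sequence of these walks whose partial sums of effects have norm at most $2d(\alpha+1)$. Prefix it with a $u_0$-$u$ walk of amplitude at most $\alpha$. The resulting infinite walk has amplitude at most $\alpha+(2d+1)(\alpha+1)\le\beta$, so it determines an $\eps$-valid run that visits $t$ infinitely often.
\end{proof}

Binary search turns Theorem~\ref{thm:main} into approximation schemes in the usual sense (see Appendix~\ref{app:fptas}). Given a graph with weights in $\Z^d$, say that \emph{capacity $b$ suffices} if $t$ can be reached from $s$ as follows: the counters start at $(b,\ldots,b)$, an edge of weight $w$ replaces $x$ by the coordinatewise minimum of $x+w$ and $(b,\ldots,b)$, and no counter becomes negative.

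\begin{corollary}\label{cor:fptas}
For every fixed $d$, the following quantities of a graph with weights in $\Z^d$ admit fully polynomial-time approximation schemes:
\begin{enumerate}
\item the least amplitude of an $s$-$t$ walk;
\item the least capacity that suffices.
\end{enumerate}
Computing the first quantity exactly is \cc{PSPACE}-hard for $d=1$.
\end{corollary}

\subsection{Limits of the Result}\label{sec:limits}

The next proposition, proved in Appendix~\ref{app:limits}, rules out several strengthenings under the usual complexity assumptions. Its last item shows that our theorem and that of~\cite{ACPSW} cannot simply be merged.

\begin{proposition}\label{prop:limits}
Approximate Reachability is:
\begin{enumerate}
\item \cc{PSPACE}-hard for $d=1$ if $\eps$ is written in binary;
\item \cc{PSPACE}-hard for $\eps=1/2$ if $d$ is part of the input;
\item \cc{PSPACE}-hard for $d=2$ and every $\eps$ if nonnegativity must hold exactly;
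\item \cc{NP}-hard for $d=1$ and $\eps=1/4$ if nonnegativity and disequality tests must hold exactly.
\end{enumerate}
\end{proposition}

\section{Games with One Counter}

Let $\V$ be a bounded $1$-VASS in which each $D_q$ is an interval of integers $[l_q,h_q]$ and each state has an outgoing transition. Suppose that the states are divided between two players, Eve and Adam, and that the owner of the current state chooses the next transition. Eve wins the \emph{exact game} if the resulting infinite run is valid. She wins the \emph{relaxed game} if every configuration $(q,x)$ of the run satisfies $l_q\le x\le h_q+\eps B$. The \emph{Approximate Game Problem} requires us to accept if Eve has a winning strategy from $(s,x_0)$ in the exact game, and to reject if she has none in the relaxed game.

In an \emph{energy game} Eve only has to keep the counter nonnegative. We use two facts from~\cite{BFLMS}. First, deciding the winner for a given initial credit is polynomial-time equivalent to solving mean-payoff games. Second, Eve wins with some initial credit if and only if she can ensure a nonnegative mean payoff, in which case she has a positional strategy under which all reachable cycles are nonnegative.

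\begin{theorem}\label{thm:games}
The Approximate Game Problem can be solved in time polynomial in the size of the input and $1/\eps$ with an oracle for mean-payoff games. Conversely, mean-payoff games reduce to it in polynomial time, for every $\eps$.
\end{theorem}

\begin{proof}
Put $\delta:=\eps B/4$. We build a weighted arena with two kinds of vertices.
\begin{itemize}
\item For $q\in Q$ and $c\in l_q+\delta\N$ with $c\le h_q$, there is a vertex $(q,c)$, belonging to the owner of $q$.
\item For each such vertex and each transition $\tau=(q,w,q')$, there is a vertex $(c,\tau)$, belonging to Eve.
\end{itemize}
There is an edge of weight $0$ from $(q,c)$ to $(c,\tau)$. There is an edge of weight $w+c-c'$ from $(c,\tau)$ to $(q',c')$ whenever this weight has absolute value less than $\delta$. Thus the weights are the changes of the \emph{offset} $e=x-c$, where $x$ is the true counter value. Let $(s,c_0)$ be the vertex with $e_0:=x_0-c_0\in[0,\delta)$.

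Let $X$ be a set of vertices. In the \emph{floor game with credit $a$}, Eve must produce an infinite play inside $X$ whose prefix sums are all at least $-a$. In the \emph{ceiling game}, she must produce an infinite play inside $X$ whose prefix sums are all at most $\delta$. After scaling, and negating the weights in the second case, both are energy games.

Call $X$ \emph{balanced} if from each of its vertices Eve wins both the floor game with credit $\delta$ and the ceiling game. Starting from the set of all vertices, repeatedly delete the vertices that violate this condition. Winning is monotone in $X$, so we end with a balanced set $X^*$ that contains every balanced set. This takes polynomially many oracle calls. We accept if Eve wins the floor game in $X^*$ from $(s,c_0)$ with credit $e_0$.

Suppose that Eve wins the exact game from $(s,x_0)$. Let $X$ contain $(q,c)$ if she wins the exact game from $(q,x)$ for some $x\in[c,c+\delta)$. Let $X$ contain $(c,(q,w,q'))$ if she wins it from $(q',x+w)$ for some $x\in[c,c+\delta)$. From any vertex of $X$ she can follow an exact winning strategy, always choosing $c'$ so that the offset lies in $[0,\delta)$. The play stays in $X$, and its prefix sums lie strictly between $-\delta$ and $\delta$. So $X$ is balanced and $X\subseteq X^*$. From $(s,c_0)$ the same strategy keeps the offset nonnegative, and hence we accept.

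Suppose conversely that we accept. Eve starts with her floor strategy for credit $e_0$, which keeps $e\geq0$. She then alternates as follows.
\begin{itemize}
\item She follows the current floor strategy until $e\geq2\delta$. At that moment $e<3\delta$, and she starts a ceiling strategy from the current vertex. This keeps $e<4\delta$.
\item She follows the ceiling strategy until $e<2\delta$. At that moment $e>\delta$, and she starts a floor strategy with credit $\delta$. This keeps $e>0$.
\end{itemize}
The play stays in $X^*$, so these strategies are always available. Throughout we have $0\le e<4\delta$, and hence $l_q\le x\le h_q+\eps B$. So Eve wins the relaxed game.

For the converse reduction, take a mean-payoff game with $n$ states and weights of absolute value at most $W\geq1$. Put $x_0:=nW$ and $B:=(n+1)W$, and let every $D_q$ be $[0,B]$. After each move, let Eve optionally subtract each of $1,2,4,\ldots,2^{\lfloor\log_2W\rfloor}$. If she can ensure a nonnegative mean payoff, she has a positional strategy under which every infix of the play has weight at least $-nW$. Following it and discarding any excess over $nW$, she wins the exact game. If she wins the relaxed game, then she wins the original energy game with credit $nW$.
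\end{proof}

A deterministic quasipolynomial algorithm for mean-payoff games has recently been announced~\cite{OpenAI}, as have strongly polynomial bounds~\cite{MPG}. Our proofs use neither result, but Theorem~\ref{thm:games} transfers any such bound to the Approximate Game Problem.

\section{Conclusion}

For any fixed number of bounded counters, an arbitrarily small tolerance in the tests brings reachability and repeated reachability from \cc{PSPACE} down to polynomial time. With one counter and two players, it brings the complexity from \cc{EXPTIME} down to that of mean-payoff games. The degree of our polynomial grows with $d$, and we have not tried to optimise it.

Two extensions remain open. The first is to games with several counters. Lemma~\ref{lem:round} needs to know the whole walk in advance, so our proof does not apply against an adversary. The second is to VASS without upper bounds. We do not know whether coverability in fixed dimension can be decided in polynomial time when each counter receives an extra credit of $\eps$ times the largest number in the input.

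\appendix

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

Write $z_i$ as the mean of a probability distribution $p_i$ on $S_i$. Call a distribution \emph{fractional} if it is not a point mass. We modify the distributions in stages $j=1,\ldots,m$, never enlarging a support. Stage $j$ changes only $p_1,\ldots,p_j$. At its end, the means of these distributions sum to $z_1+\cdots+z_j$, and at most $d$ of them are fractional.

At the start of stage $j$, the condition on the sum holds and at most $d+1$ of $p_1,\ldots,p_j$ are fractional. While $d+1$ of them are fractional, do the following. Choose distinct points $a_i,b_i$ in the support of each, and take a nontrivial linear relation $\sum_i\theta_i(a_i-b_i)=0$. Move mass $\lambda\theta_i$ from $b_i$ to $a_i$, increasing $\lambda$ from $0$ until some probability vanishes. The sum of the means is unchanged and some support shrinks, so the stage terminates.

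After stage $m$, draw each $s_i$ from $p_i$. The expectation of $\sum_is_i$ is $\sum_iz_i$. Fix $j$. For all but at most $d$ indices $i\le j$, the distribution $p_i$ was already a point mass after stage $j$, so $s_i$ equals its mean at that time. For the remaining indices, $s_i$ is within $2A$ of that mean. Hence $|\sum_{i\le j}(s_i-z_i)|\le2dA$.

\section{Proof of Proposition~\ref{prop:acc}}\label{app:acc}

Let $M(z,\xi)\le b$ describe a nonempty polytope $X$. For $\lambda\geq0$, the system $M(y,\xi)\le\lambda b$ describes $\lambda X$. For $\lambda>0$ this follows by scaling. For $\lambda=0$, any solution $y$ is a recession direction of the bounded set $X$, and so is $0$. The system is linear in $(y,\xi,\lambda)$.

In particular, we obtain a description of the cone $P^*(u,u):=\bigcup_{\lambda\geq0}\lambda P(u,u)$. For $u\neq v$ put $P^*(u,v):=P(u,v)$.

Let $\eta:=A/\ell$. Form an acyclic graph on the triples $(i,u,g)$ with $0\le i\le\ell$, $u\in V$, $g\in\eta\Z^d$ and $|g|\le A$. There are $(\ell+1)N(2\ell+1)^d$ such triples. There is an edge $e$ from $(i,u,g)$ to $(i+1,u',g')$ if the polytope
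\[
X_e:=P^*(u,u')\cap\bigl(g'-g+[-\eta,\eta]^d\bigr)
\]
is nonempty.

Define $\Phi_{A,\ell}(P)(u,v)$ to be the set of sums $\sum_ey_e$, where $f$ is a unit flow from $(0,u,0)$ to the triples of the form $(\ell,v,g)$ and $y_e\in f_eX_e$ for every edge $e$. By the first paragraph, this set has a description of polynomial size that is computable in polynomial time.

For Item 1, pad the accelerated walk with zero steps to length $\ell$, and round its positions down to $\eta\Z^d$. This gives a path whose polytopes $X_e$ contain the respective steps, and we send the whole flow along it. The empty walk shows that $0\in\Phi_{A,\ell}(P)(u,u)$.

For Item 2, put $z_e:=y_e/f_e\in X_e$ whenever $f_e>0$, and decompose $f$ into paths. Then $\sum_ey_e$ is a convex combination of the sums of the $z_e$ along these paths. Each path thus yields an accelerated $P$-walk. Its $i$-th position is within $i\eta\le A$ of the $i$-th grid point, so its amplitude is at most $2A$. Finally, a step $\lambda z$ with $\lambda>0$ and $z\in P(u',u')$ can be split into $\lceil\lambda\rceil$ equal steps in $P(u',u')$. This changes neither the effect nor the amplitude. Item 2 also shows that the sets defined are bounded.

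\section{Proof of Corollary~\ref{cor:fptas}}\label{app:fptas}

We may assume that $t$ is reachable from $s$ in the graph. A simple path shows that both optima are at most $nW$, where $n$ is the number of vertices and $W$ is the largest norm of a weight. Whether an optimum is $0$ is a question of graph reachability, so assume that it is positive.

For each integer $b\geq1$ we give a test that accepts if $\mathrm{OPT}\le b$ and rejects if $\mathrm{OPT}>(1+2\eps)b$. Treating $b=0$ as rejected, binary search finds an accepted $b$ such that $b-1$ is rejected. Then $b\le\mathrm{OPT}\le(1+2\eps)b$, as required.

For the amplitude, apply Theorem~\ref{thm:main} with $B:=2b$, $x_0:=(b,\ldots,b)$, and every $D_q$ equal to the whole box.

For the capacity, take $B:=b$, $x_0:=(b,\ldots,b)$, and again every $D_q$ equal to the whole box. Replace each entry of a weight that exceeds $b$ by $b$, and add to every state a loop decrementing each counter. If capacity $b$ suffices, we obtain a valid run by discarding the overflow before each edge. Conversely, given an $\eps$-valid run, follow its original edges with capacity $b+2\lfloor\eps b\rfloor$. By induction, each counter is always at least its value in the run plus $\lfloor\eps b\rfloor$, and hence nonnegative.

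For hardness, recall that it is \cc{PSPACE}-hard to decide whether a counter confined to $[0,B]$ can go from $(s,0)$ to $(t,y)$~\cite{FJ}. Double all weights and add an initial edge of weight $-B$. After $t$, add two consecutive edges of weights $2(B-y)$ and $-2B$, leading to a new target. The new target is reachable with amplitude at most $B$ exactly when the original instance is positive.

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}

If $\eps B<1$, then every $\eps$-valid run is valid. Item 1 therefore follows from~\cite{FJ} with $\eps=1/(2B)$. Item 2 follows with $B=1$, since counters with values $0$ and $1$ and equality tests can hold the tape of a linear-space Turing machine. For Item 3, represent a counter $x\in[0,B]$ by the pair $(x,B-x)$. Nonnegativity of the pair enforces both bounds exactly, and the target value is checked by subtracting its representation.

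For Item 4, take an instance $a_1,\ldots,a_n,T$ of subset sum with positive entries. Let $S:=\sum_ia_i$ and $B:=2S$. Starting from $0$, the machine optionally adds each $a_i$, then subtracts $T$, and then adds $S$. It is now in a state with the test $x\neq S+1$ and a loop of weight $-1$. From there it may move to the target, whose test is $x\le0$.

If the chosen numbers sum to $T$, the loop is entered with value $S$, and there is a valid run. If their sum is smaller, nonnegativity fails. If it is larger, the loop is entered with a value of at least $S+1$, and the disequality test prevents the counter from ever becoming smaller than that bound. The final test is then missed by more than $S/2=B/4$.

\end{document}
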